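\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\coeff}{coeff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[GV Invariants and Young Diagrams in a Triangle]
{Gopakumar-Vafa Invariants of Local $\PP^2$ and Young Diagrams in a Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the closed formulas of Guo and Zhou for the leading
Gopakumar-Vafa invariants of local $\PP^2$, in their full range.
The relevant terms of the topological vertex count the lattice points of a triangle
left uncovered by three Young diagrams, one in each corner.
The Eisenstein series is the mean size of a diagram,
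and the correction term is found by deleting two rows.
No hypergeometric summation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Curves in a Calabi-Yau 3-fold are counted by its Gromov-Witten invariants,
or equivalently by the integers of Gopakumar and Vafa \cite{GV}.
For a toric 3-fold the topological vertex \cite{AKMV, LLLZ} computes each of these numbers,
but as a sum over partitions from which a closed formula is rarely visible.
For local $\PP^2$, the total space of $\mathcal O_{\PP^2}(-3)$,
such formulas exist in degree $d$ when the genus is close to $g(d)=(d-1)(d-2)/2$.
Katz, Klemm and Vafa \cite{KKV} predicted the first of them from Hilbert schemes of points.
Zhou \cite{Z1} noticed that a linear transform $M^\delta_d$ of the invariants,
indexed by $\delta=g(d)-g$ and recalled in \S\ref{sec:GV}, is quadratic in $d$.

Guo and Zhou \cite{GZ} proved these statements and went further. Write
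\[
[k]=1-q^k,\qquad [\infty]!=\prod_{k\ge1}[k],\qquad
G=\sum_{i\ge1}\frac{q^i}{(1-q^i)^2}=\sum_{m\ge1}\frac{mq^m}{1-q^m},
\]
so that $G$ is the second Eisenstein series without its constant term, and put
\[
P_d=\binom{d+2}{2}-3G .
\]
Their main result \cite[Theorems 5.12 and 6.1]{GZ} is that
\begin{equation}\label{eq:main1}
M^\delta_d=\coeff\biggl(\frac{[1]^2[2]}{[\infty]!^3}\,P_d,\;q^\delta\biggr)
\end{equation}
for $0\le\delta\le d-2$, and that
\begin{equation}\label{eq:main2}
M^\delta_d=\coeff\biggl(\frac{[1]^2[2]}{[\infty]!^3}\,P_d
-\frac{3q^{d-1}[2][3]}{[\infty]!^3}\Bigl(P_{d-1}-\frac{3q^3}{[3]}\Bigr),\;q^\delta\biggr)
\end{equation}
for $0\le\delta\le 2d-5$.
We reprove both formulas, in these ranges (Theorems \ref{thm:1} and \ref{thm:2}).

The proof in \cite{GZ} expresses the vertex by truncated basic hypergeometric series.
For \eqref{eq:main2} the vertex sum is broken into seven pieces, evaluated separately
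with the help of the $q$-binomial theorem and Abel summation.
Wang and Yang \cite{WY} have recently reached $\delta\le 3d-1$ for $d\ge16$,
by a longer computation that starts from the same series. We do not treat their extension.
There is also a geometric approach, in which the argument of \cite{KKV} is read
in the theory of stable pairs, see \cite{CKK}.
It requires the Gromov-Witten/stable pairs correspondence
and an identification of the moduli spaces with projective bundles over Hilbert schemes,
and that identification does not extend through the range of \eqref{eq:main2}.
For invariants defined by the perverse filtration,
a refinement of \eqref{eq:main1} is proved in \cite{PSSZ}.

Our proof replaces the summations by a picture.
Put a Young diagram in each corner of the triangle of monomials of degree $d$,
and count the points that remain uncovered:
\[
\begin{matrix}
&&&&\gamma\\
&&&\gamma&&\cdot\\
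&&\cdot&&\cdot&&\cdot\\
&\alpha&&\cdot&&\cdot&&\cdot\\
\alpha&&\alpha&&\cdot&&\cdot&&\beta
\end{matrix}
\]
The leading part of the vertex sum is the generating series of this count.
Small diagrams leave $\binom{d+2}2-|\alpha|-|\beta|-|\gamma|$ points,
and the mean size of a diagram is $G$. This gives \eqref{eq:main1}.
Larger diagrams first collide along a side of the triangle,
and the collisions are counted by deleting the two rows on that side.
The next part of the vertex sum is again a count of uncovered points, in a smaller triangle.
Together these give \eqref{eq:main2}.

From Gromov-Witten theory we use only the vertex formula and the finiteness statement
needed to define $M^\delta_d$. Both are also inputs to \cite{GZ},
and no result of that paper is used.
The plan of sorting the terms by their order in $q$ is taken from \cite{P,GZ}, see also \cite{WY}.
Box counting descriptions of the vertex go back to \cite{ORV,PT},
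and the one-row case \eqref{eq:row} is a known count of monomial ideals
on the curve $x^my^n=0$, see e.g.\ \cite{HJO}.
The count for small diagrams is the torus-fixed form of the projective bundle in \cite{KKV}.
What we add is the reduction of the second order terms to the same count,
and the treatment of the collisions.

Section 2 fixes the definitions and quotes the two inputs.
Section 3 contains three elementary lemmas on partitions.
Formula \eqref{eq:main1} is derived in Section 4, and \eqref{eq:main2} in Section 5.

\section{Counting Curves in Local $\PP^2$}

In this section we define the invariants and state the vertex formula.

\subsection{Gopakumar-Vafa invariants and their transforms}\label{sec:GV}
Let $K^g_d$ be the Gromov-Witten invariants of local $\PP^2$,
let $F=\sum_{d\ge1,\,g\ge0}K^g_d\lambda^{2g-2}t^d$, and let $q=e^{\sqrt{-1}\lambda}$.
The Gopakumar-Vafa invariants $n^g_d$ are defined by
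\begin{equation}\label{eq:GV}
F=\sum_{d,k\ge1}\frac{f_d(q^k)}{k}\,t^{kd},\qquad
f_d(q)=\sum_{g\ge0}(-1)^{g-1}n^g_d\,(q^{1/2}-q^{-1/2})^{2g-2}.
\end{equation}
For each $d$ only finitely many $n^g_d$ are nonzero \cite{P,Ko}.
One can therefore define $N^g_d$ by
\begin{equation}\label{eq:N}
\sum_{g\ge0}N^g_d\,(q^g+q^{g-2}+\cdots+q^{-g})
=\sum_{g\ge0}(-1)^gn^g_d\,(q^{1/2}-q^{-1/2})^{2g},
\end{equation}
and set $M^\delta_d=(-1)^{d-1}N_d^{g(d)-\delta}$.

We work with $\Phi_d=(-1)^dq^{g(d)-1}f_d$.
Multiplying \eqref{eq:N} by $(-1)^{d-1}q^{g(d)}[2]$ gives
\[
(-1)^{d-1}\sum_{g\ge0}N^g_d\,(q^{g(d)-g}-q^{g(d)+g+2})=[1]^2[2]\,\Phi_d .
\]
Hence
\begin{equation}\label{eq:M}
M^\delta_d=\coeff\bigl([1]^2[2]\,\Phi_d,\;q^\delta\bigr)\qquad(\delta\le g(d)).
\end{equation}
This covers both of our ranges, since $d-2\le g(d)$ and $2d-5\le g(d)$ for every integer $d$.

\subsection{The vertex formula}
For partitions $\mu,\nu$ let $\kappa_\mu=\sum_i\mu_i(\mu_i-2i+1)$,
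and define the Hopf link invariant in terms of Schur functions by
\[
\W_{\mu,\nu}=q^{(|\mu|+|\nu|)/2}\,s_\mu(1,q,q^2,\dots)\,
s_\nu(q^{-\mu_1},q^{1-\mu_2},q^{2-\mu_3},\dots).
\]
The vertex formula, proposed in \cite{AMV,I} and proved in \cite{Z2}
(see also \cite{LLLZ}), states that
\begin{equation}\label{eq:vertex}
\exp F=\sum_{\mu^1,\mu^2,\mu^3}(-t)^{\sum_r|\mu^r|}\,q^{-\frac12\sum_r\kappa_{\mu^r}}\,
\W_{\mu^1,\mu^2}\W_{\mu^2,\mu^3}\W_{\mu^3,\mu^1}.
\end{equation}
We have replaced the customary $q$ by $q^{-1}$, as we may because $F$ is even in $\lambda$.
The coefficients of $t^d$ in \eqref{eq:GV} and \eqref{eq:vertex} are rational functions of $q$,
which we expand at $q=0$. All congruences below are in $\Q[[q]]$.

We also recall why $\W_{\mu,\nu}=\W_{\nu,\mu}$.
If only the first $N$ variables are kept, with $N$ large,
the bialternant formula turns the product of the two Schur functions into
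\[
q^{(N-1)(|\mu|+|\nu|)}\,
\det\bigl(q^{-(\mu_i+N-i)(\nu_j+N-j)}\bigr)\big/\det\bigl(q^{-(N-i)(N-j)}\bigr).
\]
This is symmetric in $\mu$ and $\nu$, and one lets $N\to\infty$.

\section{Combinatorial Preliminaries}

In this section we describe the invariants $\W_{\mu,\nu}$ that we need by Young diagrams,
and we count uncovered points.
A partition $\pi$ is identified with its diagram
\[
\{(m,n)\in\Z_{\ge0}^2:\ n<\pi_{m+1}\},
\]
and $\pi'$ is its transpose.
For an integer $u\ge0$ let $\pi^{(u)}\subset\pi$ be the partition with parts
\[
\pi^{(u)}_m=\max(\pi_m-u,\ \pi_{m+1}),\qquad m\ge1.
\]
We write $x_+=\max(x,0)$.

\subsection{Averages over partitions}
Give a partition $\pi$ the weight $[\infty]!\,q^{|\pi|}$,
and an integer $u\ge0$ the weight $[1]\,q^u$. In each case the weights add up to $1$.
If $X$ is an integer-valued function of several partitions and nonnegative integers,
its average $\av X\in\Z[[q]]$ is its sum against the product of the weights.
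If $X$ vanishes whenever the partitions have total size less than $N$,
then $\av X\equiv0\pmod{q^N}$.

\begin{lem}\label{lm:mean}
Let $L=\av{\pi_1-u}$. Then $\av{|\pi|}=G$ and $\av{|\pi^{(u)}|}=G-L$.
\end{lem}

\begin{proof}
The differences $r_m=\pi_m-\pi_{m+1}$ range freely over $\Z_{\ge0}$, almost all being zero,
and $|\pi|=\sum_m mr_m$.
So the condition $r_m\ge k$ has total weight $q^{mk}$, while $u\ge k$ has total weight $q^k$.
Put $p_m=q^m/[m]$. Summing over $k\ge1$ gives
\[
\av u=p_1,\qquad\av{r_m}=p_m,\qquad\av{\min(u,r_m)}=p_{m+1}.
\]
Thus $\av{|\pi|}=\sum_m mp_m=G$.
Moreover $\pi_1-u=\sum_m r_m-u$ and $|\pi|-|\pi^{(u)}|=\sum_m\min(u,r_m)$
both have average $p_2+p_3+\cdots$.
\end{proof}

\subsection{Hopf link invariants and Young diagrams}
A Schur function is a sum over semistandard tableaux.
If its variables are increasing powers of $q$,
the unique lowest term comes from the tableau whose $i$-th row contains only the $i$-th letter.
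Therefore
\begin{equation}\label{eq:V}
\W_{\mu,\nu}=q^{\sum_i\left((i-\frac12)(\mu_i+\nu_i)-\mu_i\nu_i\right)}\,V_{\mu,\nu},
\qquad V_{\mu,\nu}=V_{\nu,\mu}\in1+q\Z[[q]].
\end{equation}

\begin{lem}\label{lm:hopf}
For $m,n\ge0$,
\begin{align}
V_{(m),(n)}&=\sum_{\pi:\ (m,n)\notin\pi}q^{|\pi|},\label{eq:row}\\
V_{(m+1,1),(n)}&=\sum_{\pi,u:\ (m,n)\notin\pi^{(u)}}q^{|\pi|+u}.\label{eq:hook}
\end{align}
\end{lem}

\begin{proof}
Up to a power of $q$, the series $V_{\nu,(n)}=V_{(n),\nu}$ equals
\[
s_{(n)}(1,q,q^2,\dots)\cdot s_\nu(1,q^{n+1},q^{n+2},\dots).
\]
We may ignore this power, since both sides of each identity have constant term $1$.
The first factor counts partitions with all parts at most $n$.
The second counts tableaux of shape $\nu$ with entries in $\{0,n+1,n+2,\dots\}$,
by the sum of their entries.
Adjoin the nonzero entries of the first row to the partition as new parts,
and call the result $\pi$.

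For $\nu=(m)$ this produces each $\pi$ with $\pi_{m+1}\le n$ exactly once,
which is \eqref{eq:row}.
For $\nu=(m+1,1)$ it produces the $\pi$ with $\pi_{m+2}\le n$,
and the second row holds an entry $n+1+u$ with $u\ge0$.
The entry above it is $\pi_{m+1}$ if $\pi_{m+1}>n$, and $0$ otherwise.
In either case the column increases strictly if and only if $\pi_{m+1}-u\le n$.
The two conditions together say that $\pi^{(u)}_{m+1}\le n$, which is \eqref{eq:hook}.
\end{proof}

\subsection{Three diagrams in a triangle}
For $d\ge0$ let $\Delta_d$ be the set of the $\binom{d+2}2$ points with nonnegative coordinates
in the plane $\{(a,b,c)\in\Z^3: a+b+c=d\}$.
Given partitions $\alpha,\beta,\gamma$, we say that a point of this plane is \emph{covered} by
\[
\alpha\ \text{ if }(c,a)\in\alpha,\qquad
\beta\ \text{ if }(c,b)\in\beta,\qquad
\gamma\ \text{ if }(a,b)\in\gamma.
\]
Let $U_d(\alpha,\beta,\gamma)$ be the number of uncovered points of $\Delta_d$.
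The picture in the Introduction, whose bottom side is $c=0$,
shows that $U_4((2,1),(1),(2))=9$.

\begin{lem}\label{lm:triangle}
Let $\ell=|\alpha|+|\beta|+|\gamma|$. If $\ell\le2d+1$, then
\begin{multline*}
U_d(\alpha,\beta,\gamma)=\binom{d+2}2-\ell+(\alpha_1+\beta_1-d-1)_+\\
+(\alpha'_1+\gamma_1-d-1)_++(\beta'_1+\gamma'_1-d-1)_+ .
\end{multline*}
In particular $U_d(\alpha,\beta,\gamma)=\binom{d+2}2-\ell$ if $\ell\le d+1$.
\end{lem}

\begin{proof}
A diagram containing $(m,n)$ has at least $(m+1)(n+1)$ boxes.
A point covered three times would thus force $\ell\ge2d+3$,
and a point covered twice lies in $\Delta_d$.
So $U_d-\binom{d+2}2+\ell$ is the number of \emph{defects},
by which we mean boxes outside $\Delta_d$ and points covered twice.

Note that $(m+1)(n+1)\ge2(m+n)$ when $m,n\ge1$.
If a box $(c,a)$ of $\alpha$ lies outside $\Delta_d$, then $c+a\ge d+1$,
so exactly one of $c$ and $a$ is zero.
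If $(a,b,c)$ is covered by $\alpha$ and $\beta$, then $\ell\ge(c+1)(a+b+2)$, so $c=0$.
By symmetry, each defect belongs in this way to exactly one side of the triangle:
it lies on the line of that side and involves only the diagrams at its two ends.

The defects belonging to the side $c=0$ correspond to the integer solutions of
\begin{equation}\label{eq:defect}
a+b=d,\qquad a<\alpha_1,\qquad b<\beta_1 .
\end{equation}
Indeed, a solution is an outside box of $\alpha$ if $b<0$,
an outside box of $\beta$ if $a<0$, and a point covered by both otherwise.
There are $(\alpha_1+\beta_1-d-1)_+$ solutions.
The other two sides give the other two terms.
\end{proof}

\section{The Closed Formula for the Leading Invariants}

In this section we locate the terms of low order in $\Phi_d$,
prove \eqref{eq:main1}, and compare the argument with that of Katz, Klemm and Vafa.

\subsection{Order estimates for the free energy}
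For a sequence $\sigma$ of positive integers with sum $d$ put
\[
e(\sigma)=\sum_{i<j}\sigma_i\sigma_j=g(d)-1-\sum_i\bigl(g(\sigma_i)-1\bigr),
\qquad n(\sigma)=\sum_i(i-1)\sigma_i .
\]
If $\sigma$ is a partition, then $e(\sigma)\ge\sigma_1(d-\sigma_1)$,
and $e(\sigma)=\binom d2$ when $\sigma_1=1$. Hence
\begin{equation}\label{eq:e}
\begin{aligned}
e(\sigma)&\ge d-1&&\text{if }\sigma\ne(d),\\
e(\sigma)&\ge2d-4&&\text{if }\sigma\ne(d),\,(d-1,1).
\end{aligned}
\end{equation}
This one estimate controls the vertex sum, the logarithm and the multiple covers.
Define $I_d$ by
\[
\exp F=1+\sum_{d\ge1}(-t)^dq^{1-g(d)}I_d .
\]

\begin{lem}\label{lm:order}
Write $\sigma=\mu^1+\mu^2+\mu^3$ for the sum of three partitions, row by row. Then
\begin{equation}\label{eq:I}
I_d=\sum_{|\mu^1|+|\mu^2|+|\mu^3|=d}q^{e(\sigma)+3n(\sigma)}\,
V_{\mu^1,\mu^2}V_{\mu^2,\mu^3}V_{\mu^3,\mu^1}.
\end{equation}
Moreover $\Phi_d$ is a power series in $q$, and
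\begin{align}
\Phi_d&\equiv I_d\pmod{q^{d-1}}&&(d\ge2),\label{eq:Phi1}\\
\Phi_d&\equiv I_d-q^{d-1}I_1I_{d-1}\pmod{q^{2d-4}}&&(d\ge3).\label{eq:Phi2}
\end{align}
\end{lem}

\begin{proof}
Substitute \eqref{eq:V} in \eqref{eq:vertex}.
In each row the quadratic terms of the exponent form a complete square,
so the exponent of $q$ is
\[
\sum_i\Bigl(3\bigl(i-\tfrac12\bigr)\sigma_i-\tfrac12\sigma_i^2\Bigr)
=1-g(d)+e(\sigma)+3n(\sigma).
\]
This proves \eqref{eq:I}.
Next compare the coefficients of $t^d$ in \eqref{eq:GV} and in $\log(\exp F)$:
\begin{multline*}
\sum_{km=d}\frac{(-1)^{d-m}}k\,q^{e(m,\dots,m)}\,\Phi_m(q^k)\\
=\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{d_1+\dots+d_k=d}q^{e(d_1,\dots,d_k)}I_{d_1}\cdots I_{d_k}.
\end{multline*}
Here $(m,\dots,m)$ has $k$ parts and all $d_i$ are positive.
The terms with $k=1$ are $\Phi_d$ and $I_d$, so $\Phi_d\in\Q[[q]]$ by induction.
Both congruences now follow from \eqref{eq:e},
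because $(m,\dots,m)\ne(d-1,1)$ when $d\ge3$.
\end{proof}

\subsection{The leading transformed invariants}
The triples with $\sigma=(d)$ are $((a),(b),(c))$ with $(a,b,c)\in\Delta_d$.
By \eqref{eq:row}, their contribution to $[\infty]!^3I_d$ is
\begin{equation}\label{eq:rows}
[\infty]!^3\sum_{(a,b,c)\in\Delta_d}V_{(c),(a)}V_{(c),(b)}V_{(a),(b)}
=\av{U_d(\alpha,\beta,\gamma)}.
\end{equation}
Every other triple has $e(\sigma)+3n(\sigma)\ge d+2$.
So Lemmas \ref{lm:triangle} and \ref{lm:mean} give, for $d\ge1$,
\begin{equation}\label{eq:first}
[\infty]!^3I_d\equiv\binom{d+2}2-\av{|\alpha|+|\beta|+|\gamma|}=P_d\pmod{q^{d+2}}.
\end{equation}
Together with \eqref{eq:Phi1} and \eqref{eq:M}, this proves \eqref{eq:main1}:

\begin{thm}[Guo-Zhou]\label{thm:1}
Let $\delta\ge0$ and $d\ge\delta+2$. Then $M^\delta_d=M_\delta(d)$,
where the quadratic polynomials $M_\delta(x)$ are given by
\[
\sum_{\delta\ge0}M_\delta(x)q^\delta
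=\frac{[1]^2[2]}{[\infty]!^3}\biggl(\binom{x+2}2-3\sum_{i\ge1}\frac{q^i}{(1-q^i)^2}\biggr).
\]
\end{thm}

\subsection{Comparison with the argument of Katz-Klemm-Vafa}
Since $\Phi_d$ is a power series, $n^g_d=0$ for $g>g(d)$.
In the variable $z=q/[1]^2$, the definition of $\Phi_d$ reads
\begin{equation}\label{eq:n}
\sum_{\delta=0}^{g(d)}(-1)^{g(d)+d-1-\delta}\,n_d^{g(d)-\delta}z^\delta
=\frac{\Phi_d}{[1]^{d^2-3d}} .
\end{equation}
So a congruence for $\Phi_d$ is also a closed formula for the leading untransformed invariants.

The triples $(\alpha,\beta,\gamma)$ of total size $\ell$ are the torus-fixed points
of the Hilbert scheme $(\PP^2)^{[\ell]}$, so their number is its Euler characteristic.
By \eqref{eq:Phi1} and \eqref{eq:first},
\[
\Phi_d\equiv\sum_{\ell\ge0}\biggl(\binom{d+2}2-\ell\biggr)\chi\bigl((\PP^2)^{[\ell]}\bigr)\,q^\ell
\pmod{q^{d-1}}.
\]
Inserted in \eqref{eq:n}, this is the prediction of \cite{KKV} for $\delta\le d-2$,
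in the form given in \cite[\S5]{GZ}.
The uncovered points are the monomials of degree $d$ that vanish on the subscheme.
They are the torus-fixed points of the space of curves containing it,
which is the fiber of the projective bundle in \cite{KKV}.

\section{Beyond the Range of Katz-Klemm-Vafa}

In this section we keep one more order in each step, and obtain \eqref{eq:main2}.

\begin{thm}[Guo-Zhou]\label{thm:2}
For $0\le\delta\le2d-5$, the invariant $M^\delta_d$ is the coefficient of $q^\delta$ in
\[
\frac{[1]^2[2]}{[\infty]!^3}\biggl(\binom{d+2}2-3G\biggr)
-\frac{3q^{d-1}[2][3]}{[\infty]!^3}\biggl(\binom{d+1}2-3G-\frac{3q^3}{1-q^3}\biggr).
\]
\end{thm}

Let $d\ge2$. A partition $\sigma\ne(d),(d-1,1)$ of $d$ has $n(\sigma)\ge2$,
and hence $e(\sigma)+3n(\sigma)\ge2d+2$ by \eqref{eq:e}.
So only $\sigma=(d)$ and $\sigma=(d-1,1)$ contribute to $[\infty]!^3I_d$ modulo $q^{2d+2}$.
We compute the two contributions and then prove the theorem.

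\subsection{Contribution of $\sigma=(d)$}
Transposition preserves size,
so the last three terms in Lemma \ref{lm:triangle} have the same average.
The contribution \eqref{eq:rows} therefore satisfies
\[
\av{U_d}\equiv P_d+3\,\av{(\alpha_1+\beta_1-d-1)_+}\pmod{q^{2d+2}}.
\]
The last average counts pairs $\alpha,\beta$ together with a solution $(a,b)$ of \eqref{eq:defect}.
Delete the first rows (possibly empty) of $\alpha$ and $\beta$,
leaving $\bar\alpha$ and $\bar\beta$, and record
\[
u=\alpha_1-a-1\ge0,\qquad v=\beta_1-b-1\ge0 .
\]
This removes $d+2+u+v$ boxes.
Conversely, given $\bar\alpha,\bar\beta,u,v$ and integers $a,b$ with $a+b=d$,
the rows can be put back exactly when $a+1+u\ge\bar\alpha_1$ and $b+1+v\ge\bar\beta_1$.
There are $(d+3+u+v-\bar\alpha_1-\bar\beta_1)_+$ such pairs $(a,b)$. Hence
\[
\av{(\alpha_1+\beta_1-d-1)_+}
=\frac{q^{d+2}}{[1]^2}\,\av{(d+3+u+v-\bar\alpha_1-\bar\beta_1)_+}.
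\]
On the right, taking the positive part changes nothing if $|\bar\alpha|+|\bar\beta|\le d+3$.
With $L$ as in Lemma \ref{lm:mean}, we obtain
\begin{equation}\label{eq:A}
\av{U_d}\equiv P_d+\frac{3q^{d+2}}{[1]^2}\,(d+3-2L)\pmod{q^{2d+2}}.
\end{equation}

\subsection{Contribution of $\sigma=(d-1,1)$}
Here $e(\sigma)+3n(\sigma)=d+2$.
The triples are the three cyclic rotations of $((a),(b),(c+1,1))$,
with $(a,b,c)\in\Delta_{d-2}$.
By Lemma \ref{lm:hopf} their contribution is
\begin{multline*}
3q^{d+2}\,[\infty]!^3\sum_{(a,b,c)\in\Delta_{d-2}}V_{(c+1,1),(a)}V_{(c+1,1),(b)}V_{(a),(b)}\\
=\frac{3q^{d+2}}{[1]^2}\,\av{U_{d-2}(\alpha^{(u)},\beta^{(v)},\gamma)}.
\end{multline*}
Since $\alpha^{(u)}\subset\alpha$ and $\beta^{(v)}\subset\beta$,
the last assertion of Lemma \ref{lm:triangle} applies whenever $|\alpha|+|\beta|+|\gamma|\le d-1$.
Lemma \ref{lm:mean} then gives
\begin{equation}\label{eq:B}
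\av{U_{d-2}(\alpha^{(u)},\beta^{(v)},\gamma)}\equiv\binom d2-3G+2L\pmod{q^d}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:2}}
Add the two contributions, using \eqref{eq:A} and \eqref{eq:B}.
The series $L$ cancels, and $\binom d2+d=\binom{d+1}2$, so
\begin{equation}\label{eq:second}
[\infty]!^3I_d\equiv P_d+\frac{3q^{d+2}}{[1]^2}\,(P_{d-1}+3)\pmod{q^{2d+2}}.
\end{equation}
The range of the theorem is empty unless $d\ge3$, so \eqref{eq:Phi2} applies.
We have $I_1=3V_{(1),(0)}^2=3/[1]^2$,
and $[\infty]!^3I_{d-1}\equiv P_{d-1}\pmod{q^{d+1}}$ by \eqref{eq:first}. Thus
\[
[\infty]!^3\,\Phi_d\equiv P_d-\frac{3q^{d-1}}{[1]^2}\bigl([3]P_{d-1}-3q^3\bigr)\pmod{q^{2d-4}}.
\]
Multiply by $[1]^2[2]/[\infty]!^3$ and apply \eqref{eq:M}. \qed

\medskip
Inserting the last congruence in \eqref{eq:n} gives the corresponding formula
for the untransformed invariants, which is \cite[Theorem 6.2]{GZ}.

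\begin{ex}
For $d=4$ the theorem gives $M^\delta_4=15,\,12,\,33,\,30$ for $\delta=0,1,2,3$.
By \eqref{eq:N} these correspond to the known values
$n^g_4=15,\,-102,\,231,\,-192$ for $g=3,2,1,0$.
For $d=2$, formula \eqref{eq:second} gives
\[
I_2\equiv6+15q+36q^2+66q^3+120q^4+189q^5\pmod{q^6},
\]
in agreement with the exact value $I_2=3(2+q+q^3+2q^4)/([1]^2[2]^2)$.
\end{ex}

\end{document}
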